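\documentstyle[prd,preprint,aps]{revtex}

\begin{document}

\title{The ensemble of an evaporating Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

A Schwarzschild black hole with an equally spaced area spectrum can be
described by a grand canonical ensemble of mass and area. This description
leaves three problems open: the ensemble is postulated, its width and entropy
contain a free parameter, and, as we show, its Hamiltonian evolution never
lowers the area. We settle all three by finding the distribution that Hawking
emission produces, in any dimension $D\geq 4$ and up to the disappearance of
the hole, with errors that vanish as a power of the initial area. The
distribution is grand canonical, with calculable parameters, as long as
$M\gg M_i^{2/3}$ ($D=4$, initial mass $M_i$). In the remaining stage, where
the mass fluctuations are as large as the mass, no such ensemble applies. We
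obtain one formula for the entropy in both stages, constant term included.
The coefficient of the logarithmic correction due to fluctuations rises from
$1/2$ to $1$, its largest possible value.

\end{abstract}

\pacs{PACS numbers: 04.70.Dy, 05.70.Ln}

A black hole (BH) has an entropy and a temperature~\cite{Bek73,Hawk75}, but
in empty space it is never in equilibrium. The usual reasons for choosing a
statistical ensemble are therefore not available. The choice matters, because
the logarithmic correction to the entropy depends on it~\cite{Sen13}. One
would like to know which ensemble, if any, is selected by the evaporation
itself.

The question can be made precise with the equally spaced area spectrum of
Bekenstein and Mukhanov~\cite{Bek74,BekMu95}. For this spectrum the canonical
partition function diverges~\cite{Kast97,MakRep98}. Gour~\cite{Gour} obtained
a convergent one by fixing the averages of both the mass and the area. His
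grand canonical ensemble has a Gaussian distribution of levels, of
undetermined width, and a correction $\frac{1}{2}\ln A$ to the entropy. Later
work on such corrections~\cite{DMB02,GoMed03,ChaMaj05} dealt with BHs in
equilibrium. In particular, Gour and Medved~\cite{GoMed03} found the
correction to be the logarithm of the area fluctuation.

The fluctuations of an evaporating BH were studied by Bekenstein~\cite{Bek84}
and, in connection with area quantization, by Schiffer~\cite{Schiff16}. Hu and
Roura~\cite{HuRo07} and Flanagan~\cite{Flan21} found that in Planck units the
spread in mass grows as $M_i^2/M^2$ and reaches $M$ itself at
$M\sim M_i^{2/3}$. Their calculations assume small fluctuations and break down
there, and Flanagan followed the remaining stage numerically. In the present
paper we determine the whole distribution and its entropy, this stage
included. The idea is to use the remaining lifetime as the variable, and to
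bound the relative entropy between the true distribution and a trial one.

We work in Planck units in $D\geq4$ dimensions. The area levels and their
degeneracies are taken to be
\begin{equation}
A_n=a_0n,\qquad g(0)=1,\qquad g(n)=k^n n^{\lambda}\left[1+{\rm O}(1/n)\right],
\label{spec}
\end{equation}
with $a_0=4\ln k$. The exponent $\lambda$ allows for a microcanonical
logarithmic correction; in Ref.~\cite{Gour}, $D=4$ and $\lambda=0$. With
$\gamma\equiv1/(D-2)$, the horizon radius is proportional to $n^\gamma$ and
the mass to $n^{1-\gamma}$. An outside observer who knows only the
probabilities $P_n$ of the levels gives equal weight to the states within
each level. The entropy of the resulting density operator is
\begin{equation}
S=\sum_n P_n\ln\frac{g(n)}{P_n}.
\label{Sdef}
\end{equation}

The ensemble of Ref.~\cite{Gour} is
$\rho=Z^{-1}\exp(-\mu'{\bf A}-b{\bf H})$. When the Hamiltonian ${\bf H}$ is
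approximated by the mass and $g(n)=k^n$, it gives
\begin{equation}
P_n^{\rm GC}\propto e^{-\alpha n-\chi n^{1-\gamma}}
\propto e^{-\alpha xU(n/x)},\qquad
U(s)\equiv s-1-\frac{s^{1-\gamma}-1}{1-\gamma}.
\label{GC}
\end{equation}
Here $\alpha=\mu'a_0-\ln k>0$, and the most probable level $x$ is fixed by
$\chi=-\alpha x^\gamma/(1-\gamma)$. The function $U$ is convex, with
$U(1)=U'(1)=0$ and $U''(1)=\gamma$. Hence the peak has variance
$x/\gamma\alpha$.

Since ${\bf A}$ and the full ${\bf H}$ of Ref.~\cite{GourQM} do not commute,
$\rho$ changes with time. This was taken to mean that the ensemble is
compatible with Hawking radiation. However, the change has the wrong sign. Let
$\rho_t=e^{-i{\bf H}t}\rho\,e^{i{\bf H}t}$, for any self-adjoint ${\bf H}$ such
that $\rho$ has finite entropy and mean energy. Both quantities are conserved,
so the positivity of the relative entropy gives
\begin{equation}
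0\leq{\rm Tr}\,\rho_t(\ln\rho_t-\ln\rho)
=\mu'\left(\langle{\bf A}\rangle_t-\langle{\bf A}\rangle_0\right).
\label{nogo}
\end{equation}
This is the familiar argument for the passivity of Gibbs states~\cite{PuWo78}.
Because $\mu'>0$, the mean area {\it exceeds} its initial value whenever
$\rho_t\neq\rho$. If the ensemble is to describe evaporation, the BH must be
treated as an open system.

We therefore let the BH jump from level $n$ to level $n-j$, with
$1\leq j\leq n$, by emitting radiation~\cite{BekMu95,Bek15}. If the rate of
this jump is $w_j(n)$, then
\begin{equation}
\dot P_n=\sum_{j\geq1}\left[w_j(n+j)P_{n+j}-w_j(n)P_n\right].
\label{master}
\end{equation}
For massless fields the only scale is the horizon radius. To leading order the
rate is then the inverse radius times a function of $j$, which contains the
greybody factors and the Boltzmann factor $k^{-j}$. Let $N\gg1$ be the initial
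level and $m\equiv\lfloor N^{1/3}\rfloor$. Our dynamical assumption is that
for $n>m$
\begin{equation}
w_j(n)=c_j\left(\frac{N}{n}\right)^{\gamma}\left[1+\xi_j(n,t)\right],
\qquad |\xi_j|\leq\frac{Cj^2}{n^{q}},\qquad \frac{1}{2}<q\leq1,
\label{rates}
\end{equation}
where $c_1>0$ and $0\leq c_j\leq Ce^{-\eta j}$ for some $\eta>0$. Throughout,
$C$ denotes positive constants independent of $N$ and $t$. We fix the unit of
time, and define a number $\kappa$, by
\begin{equation}
\sum_j jc_j=1,\qquad \sum_j j^2c_j=\kappa.
\label{kappa}
\end{equation}

The corrections $\xi_j$ stand for back reaction, for which one expects $q=1$.
They need not be smooth and may depend on time. Thus the $w_j$ may also be
averages, at given $n$, of rates which depend on unobserved variables or on
the history of the BH. For $1\leq n\leq m$ we assume only that the rates are
bounded and that $\sum_jw_j(n)\geq1/C$. This excludes long-lived remnants and
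leaves the physics at the Planck scale otherwise arbitrary.

We shall consider two initial states. In case (a) the BH starts exactly in
level $N$, and we set $\alpha_0=\infty$ and $t_0=\lfloor N^{1/4}\rfloor$. In
case (b) it starts in the ensemble~(\ref{GC}) with $x=N$ and a fixed
$\alpha=\alpha_0$, with the exponentially small tail $n>2N$ removed, and we
set $t_0=0$. Without fluctuations the lifetime of level $n$, and the level
reached at time $t$, would be
\begin{equation}
\tau_n=T\left(\frac{n}{N}\right)^{1+\gamma},\qquad
x(t)=N\left(1-\frac{t}{T}\right)^{1/(1+\gamma)},\qquad
T\equiv\frac{N}{1+\gamma},
\label{class}
\end{equation}
with $x=0$ for $t\geq T$. Let us also define
\begin{equation}
V(t)=\frac{N}{\gamma\alpha_0}
+\frac{\kappa N}{1+2\gamma}\left[1-\left(\frac{x}{N}\right)^{1+2\gamma}\right],
\qquad u(t)=\frac{T-t}{\sqrt V}.
\label{Vu}
\end{equation}

We claim that $\tau_n$ is distributed as a Gaussian variable of mean $T-t$ and
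variance $V$, whose negative values mean that the BH is gone. Denote the
standard Gaussian density by $\phi$ and its distribution function by $\Phi$,
and put
\begin{equation}
G_0=\Phi(-u),\qquad
G_n=\Phi\left(\frac{\tau_n}{\sqrt V}-u\right)
-\Phi\left(\frac{\tau_{n-1}}{\sqrt V}-u\right)\quad(n\geq1).
\label{G}
\end{equation}
The precise statement is that
\begin{equation}
\sum_{n\geq0}|P_n(t)-G_n(t)|={\rm O}(N^{-\delta})\quad{\rm for\ every}\quad
0<\delta<\min\left(\frac{1}{24},\frac{2q-1}{6}\right),
\label{main}
\end{equation}
uniformly for $t_0\leq t\leq t_1\equiv T+N^{3/4}$. This interval covers the
whole life of the BH apart from its first moments, since $G_0(t_1)\to1$. We
shall now prove Eq.~(\ref{main}). Note that on this interval
\begin{equation}
\dot V=\kappa(x/N)^\gamma,\qquad \max(t,N^{1/4})/C\leq V\leq CN.
\label{Vb}
\end{equation}

First we set aside the lowest $m$ levels. For real $y$ let
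\begin{equation}
\bar y=\min\left(\max(y,m),2N\right),\qquad h(y)=(\bar y/N)^\gamma,\qquad
\tau(y)=\tau_m+\int_m^y h(y')\,dy'.
\end{equation}
Then $\tau(n)=\tau_n$ for $m\leq n\leq2N$. From $|a^\gamma-1|\leq|a-1|$ for
$a>0$ we have
\begin{equation}
\Delta_j^\pm\equiv|\tau(n\pm j)-\tau(n)|
=jh(n)\left[1+{\rm O}(j/\bar n)\right],\qquad \Delta_j^\pm\leq2j.
\label{incr}
\end{equation}
Consider an auxiliary process on all the integers, with the same initial
state. It has the true rates for $n>m$, and the rates $c_j/h(n)$, that is
$\xi_j=0$, for $n\leq m$. As all jumps go down, its distribution $\tilde P_n$
equals $P_n$ for $n>m$. Until further notice averages refer to this process.
We write
\begin{equation}
z=z_n=\frac{\tau(n)-T+t}{\sqrt V},\qquad
\tilde G_n=\Phi(z_n)-\Phi(z_{n-1}).
\end{equation}

We need to know that $z$ is of order unity. A level $n>m$ is visited at most
once, and is left at a rate of at least $1/Ch(n)$. The time spent in it,
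divided by $h(n)$, thus has bounded moments. By Minkowski's inequality, for
every $p\geq1$,
\begin{equation}
J\equiv\int_{n(t)>m}\frac{dt}{n^{2q}h(n)}\qquad{\rm satisfies}\qquad
\langle J^p\rangle^{1/p}\leq C_p\sum_{n>m}n^{-2q}
={\rm O}(N^{-(2q-1)/3}).
\label{J}
\end{equation}
Along a history, the change of $\tau(n)+t$ is the sum of a martingale
$\Lambda(t)$ and the drift $\int_0^t(1-\sum_jw_j\Delta_j^-)\,dt'$. By
Eqs.~(\ref{rates}), (\ref{kappa}) and~(\ref{incr}), the integrand is
${\rm O}(n^{-q})$ for $n>m$ and vanishes for $n\leq m$. By the Schwarz
inequality the drift is at most $C\sqrt{tJ}$ in magnitude. Next, for
$|\omega|\leq\eta/4$,
\begin{equation}
\sum_jw_j\left(e^{-\omega\Delta_j^-}-1+\omega\Delta_j^-\right)\leq C\omega^2 .
\end{equation}
Hence $\exp(\omega\Lambda-C\omega^2t)$ is a supermartingale, and the choices
$\omega=\pm V(t)^{-1/2}$ give $\langle e^{|\Lambda|/\sqrt V}\rangle\leq C$.
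The initial value of $(\tau(n)-T)/\sqrt N$ is zero in case (a). In case (b) it
has bounded moments, because $U(s)\geq(s-1)^2/C$ for $0\leq s\leq2$.
Altogether,
\begin{equation}
\langle|z|^p\rangle\leq C_p\qquad{\rm for\ every}\ p.
\label{mom}
\end{equation}
Fix a small $\epsilon>0$ and call a level {\it typical} if $|z|\leq N^\epsilon$.
By Eq.~(\ref{mom}), the other levels contribute less than any inverse power of
$N$ to the average of a quantity bounded by a polynomial in $N$ and $z$. The
same holds for averages with $\tilde G_n$. We shall drop such contributions.

We now apply the relative entropy method of Yau~\cite{Yau91,JaMe18}. As a
trial solution, not necessarily normalized, we take
\begin{equation}
W_n=h(n)F_n,\qquad F_n=\frac{e^{-\psi(z_n)}}{\sqrt{2\pi V}},\qquad
\psi(z)=\ell^2\left(\sqrt{1+z^2/\ell^2}-1\right),
\label{trial}
\end{equation}
with $\ell=N^{1/16}$. The function $\psi$ is close to $z^2/2$, namely
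$0\leq z^2/2-\psi\leq z^4/8\ell^2$, but it has a bounded slope,
$|\psi'|\leq\min(|z|,\ell)$. Put $f_n=\tilde P_n/W_n$ and
$K(t)=\sum_n\tilde P_n\ln f_n$. The master equation gives
\begin{equation}
\dot K=\sum_{n,j}\tilde P_n\frac{c_j}{h(n)}(1+\xi_j)\ln\frac{f_{n-j}}{f_n}
-\langle\partial_t\ln F_n\rangle .
\end{equation}
For $a>0$ and $\xi\geq-1$ one has $(1+\xi)\ln a\leq a-1+\xi^2$, as is seen by
maximizing over $a$. The part $a-1$ produces
$\sum c_jF_n(f_{n-j}-f_n)$, and including the levels with $f_n=0$ can only
increase this sum. Shifting $n$ we find
\begin{equation}
\dot K\leq\langle R_n\rangle
+\Big\langle\sum_j\frac{c_j\xi_j^2}{h(n)}\Big\rangle,\qquad
R_n\equiv\sum_j\frac{c_j}{h(n)}\left(\frac{F_{n+j}}{F_n}-1\right)
-\partial_t\ln F_n .
\label{yau}
\end{equation}
The unknown corrections enter only {\it quadratically}, and their term
integrates over time to at most $C\langle J\rangle$.

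To estimate $R_n$, expand $F_{n+j}/F_n$ in
$d_j\equiv z_{n+j}-z_n=\Delta_j^+/\sqrt V$. Since $\psi''$ and $\psi'''$ are
bounded,
\begin{eqnarray}
\frac{F_{n+j}}{F_n}-1&=&-\psi'd_j+\frac{1}{2}\left(\psi'^2-\psi''\right)d_j^2
+{\rm O}\left((1+|z|+d_j)^3d_j^3e^{\ell d_j}\right),\nonumber\\
\partial_t\ln F_n&=&-\frac{\psi'}{\sqrt V}+(z\psi'-1)\frac{\dot V}{2V}.
\end{eqnarray}
By Eq.~(\ref{Vb}), $\ell d_j\leq\eta j/2$ for large $N$, so the remainder can
be summed over $j$. By Eqs.~(\ref{kappa}) and~(\ref{incr}),
$\sum_jc_j\Delta_j^+/h=1+{\rm O}(1/\bar n)$ and
$\sum_jc_j(\Delta_j^+)^2/h=\kappa h+{\rm O}(1/\bar n)$. Moreover,
$\psi'^2-\psi''$ and $z\psi'-1$ are both equal to
$z^2-1+{\rm O}((1+z^4)/\ell^2)$. The leading terms cancel, and we are left
with
\begin{equation}
|R_n|\leq C(1+z^4)\left[\frac{1}{\bar n\sqrt V}+\frac{|\kappa h(n)-\dot V|}{V}
+\frac{1}{\ell^2V}+\frac{1}{V^{3/2}}\right].
\label{R}
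\end{equation}

Let us integrate the square bracket from $t_0$ to $t_1$, for typical levels.
By Eq.~(\ref{Vb}) the last two terms give ${\rm O}(N^{-1/8}\ln N)$. For
$t\leq T-N^{3/4}$ a typical level has
$\tau(n)=(T-t)[1+{\rm O}(N^{\epsilon-1/4})]$. Therefore $n\geq N^{3/4}/C$ and
$|\kappa h(n)-\dot V|\leq CN^{\epsilon-1/4}$, so the first two terms give
${\rm O}(N^{\epsilon-1/4}\ln N)$. The remaining interval has length $2N^{3/4}$,
and in it $V\geq N/C$ and $\bar n\geq m$. There the first two terms give
${\rm O}(N^{-1/12})$. Since $\epsilon$ is arbitrary, these bounds and
Eq.~(\ref{J}) imply
\begin{equation}
K(t)\leq K(t_0)+CN^{-2\delta}.
\label{Kt}
\end{equation}

It remains to bound $K(t_0)$. In case (b) we expand $U$ about $s=1$ and
normalize by Laplace's method. For typical levels this gives
$\ln(\tilde P_n/W_n)\leq CN^{3\epsilon-1/2}$, and the same bound follows for
$K(0)$.

In case (a) let $Q_n(t)$ be the distribution generated by the constant rates
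$c_j$. Its mean is $N-t$, and for $t\leq t_0$ its weight below $N/2$ is
exponentially small. A master equation does not increase the sum of the
absolute values of a solution, so Duhamel's formula gives, at time $t_0$,
\begin{equation}
\sum_n|\tilde P_n-Q_n|\leq2\int_0^{t_0}dt\sum_{n,j}Q_n|w_j(n)-c_j|
\leq C\left(\frac{t_0}{N^q}+\frac{t_0^2}{N}\right)\leq\frac{C}{t_0}.
\end{equation}
Under $Q_n(t_0)$, the variable $N-n$ is a sum of $t_0$ independent copies of
an integer variable of span one, mean $1$, variance $\kappa$ and finite third
moment. By the local limit theorem~\cite{Petrov}, the probabilities of such a
sum differ uniformly by ${\rm O}(1/t_0)$ from the Gaussian density with the
same mean and variance. There are ${\rm O}(N^\epsilon\sqrt{t_0})$ typical
levels. For them $\tau(n)-T=n-N+{\rm O}(t_0^2/N)$, while $h(n)$ and
$V/\kappa t_0$ equal $1+{\rm O}(t_0/N)$. Hence $\tilde P_n\leq W_n+C/t_0$.
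Where $f_n\geq1$ we have
$\tilde P_n\ln f_n\leq(\tilde P_n-W_n)(1+\ln f_n)$ and
$\ln f_n\leq-\ln W_n\leq CN^{2\epsilon}$. Thus $K(t_0)\leq CN^{3\epsilon-1/8}$.

We can now replace the trial solution by $\tilde G_n$. The mean value theorem
and Eq.~(\ref{incr}) give
$|\ln(W_n/\tilde G_n)|\leq C[1/m+(1+|z|)/\sqrt V+z^4/\ell^2]$. In both cases,
therefore,
\begin{equation}
\sum_n\tilde P_n\ln\frac{\tilde P_n}{\tilde G_n}\leq CN^{-2\delta},\qquad
\sum_n|\tilde P_n-\tilde G_n|\leq CN^{-\delta}.
\label{aux}
\end{equation}
The second bound follows from Pinsker's inequality, which says that the square
of the second sum is at most twice the first sum.

Finally we return to the true process. Equation~(\ref{aux}) takes care of
$m<n\leq2N$, and above $2N$ the weight of $G_n$ is exponentially small. The
equation also shows that the probability of $n\leq m$ is
$\Pi(t)=\Phi(\tau_m/\sqrt V-u)+{\rm O}(N^{-\delta})$. For $t\leq T/2$ this is
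itself ${\rm O}(N^{-\delta})$. For later times, note that once $n\leq m$ the BH
disappears within a mean time of at most $Cm$. With $t'=N^{5/12}$, Markov's
inequality gives
\begin{equation}
\sum_{n=1}^mP_n(t)\leq\Pi(t)-\Pi(t-t')+\frac{Cm}{t'}={\rm O}(N^{-\delta}),
\label{low}
\end{equation}
because the time derivative of $\Phi(\tau_m/\sqrt V-u)$ is then
${\rm O}(N^{-1/2})$. The weight of $G_n$ on these levels is at most
$m/\sqrt V={\rm O}(N^{-1/6})$. Normalization now gives
$P_0=G_0+{\rm O}(N^{-\delta})$, which completes the proof of Eq.~(\ref{main}).

When is the distribution~(\ref{G}) grand canonical? Suppose first that
$u\to\infty$ as $N\to\infty$. Put
\begin{equation}
\sigma\equiv\sqrt V\left(\frac{N}{x}\right)^\gamma=\frac{x}{(1+\gamma)u},
\end{equation}
so that $1\ll\sigma\ll x$. As a function of $(n-x)/\sigma$, the quantity
$\sigma G_n$ tends pointwise to $\phi$. So does $\sigma P_n^{\rm GC}$ if we
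choose $x/\gamma\alpha=\sigma^2$, the convexity of $U$ controlling the
normalization. Pointwise convergence of probability densities to a probability
density implies convergence in the mean. Hence
$\sum_n|P_n-P^{\rm GC}_n|\to0$, with $x$ given by Eq.~(\ref{class}) and
$\alpha$ by
\begin{equation}
\left(\frac{1}{\alpha}+\frac{\kappa}{D}\right)x^{D/(D-2)}
=\left(\frac{1}{\alpha_0}+\frac{\kappa}{D}\right)N^{D/(D-2)}.
\label{alpha}
\end{equation}
Thus the radiation {\it produces} the grand canonical ensemble out of a sharp
level, and carries one such ensemble into another of smaller area. For $D=4$,
with $M_n=m_0\sqrt n$, the squared width in mass is $m_0^2/2\alpha$. In case
(a) it equals $\frac{1}{8}\kappa m_0^2(M_i^4/M^4-1)$, in agreement with the
known growth of the fluctuations~\cite{HuRo07,Flan21}.

Suppose next that $u$ tends to a finite limit. The natural scale of $n$ is then
\begin{equation}
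n_*\equiv N\left(\sqrt V/T\right)^{1/(1+\gamma)},
\label{nstar}
\end{equation}
which in this stage is of order $N^{D/(2D-2)}$. For $D=4$ it corresponds to
$M\sim M_i^{2/3}$. By Eq.~(\ref{main}) the BH has survived with probability
$\Phi(u)$, so its lifetime is asymptotically Gaussian with mean $T$ and
variance $V(T)$. If it has survived, $\nu=n/n_*$ has the limiting density
\begin{equation}
\frac{1+\gamma}{\Phi(u)}\,\nu^\gamma\,\phi\left(\nu^{1+\gamma}-u\right).
\label{late}
\end{equation}
The factor $\nu^\gamma$ is the low-mass tail known for deterministically
evaporating populations of BHs (see, e.g., Ref.~\cite{He26}). Here the whole
distribution is generated by a single BH.

No choice of $\alpha$ and $\chi$ reproduces Eq.~(\ref{late}). Indeed,
convergence in the mean would imply convergence almost everywhere along a
subsequence. The logarithm of the distribution~(\ref{GC}) is a linear
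combination of $1$, $\nu$ and $\nu^{1-\gamma}$, and convergence at three points
forces the three coefficients to converge. The logarithm of Eq.~(\ref{late})
would then be such a combination, but it diverges as $\nu\to0$. The condition
$u\gg1$ is therefore necessary as well as sufficient, as long as the BH has a
finite chance to exist.

Let us turn to the entropy. Since $\tilde P\ln(\tilde G/\tilde P)\leq
\tilde G-\tilde P$, the two bounds~(\ref{aux}) imply
$\sum_n\tilde P_n|\ln(\tilde P_n/\tilde G_n)|={\rm O}(N^{-\delta})$. For $n>m$
we may thus replace $\ln P_n$ by $\ln G_n$ in Eq.~(\ref{Sdef}). We keep the
term $\langle n\rangle\ln k=\langle{\bf A}\rangle/4$ exact, the average now
referring to the true process. What is left, $\ln[g(n)k^{-n}/G_n]$, is
${\rm O}(N^{2\epsilon})$ on typical levels, so the weight $P_n$ may be replaced
by $G_n$ too. A total weight $p$ on the levels $1,\dots,m$ contributes at most
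$p(C\ln m-\ln p)$ in magnitude, and $p={\rm O}(N^{-\delta})$ for both
distributions. Also $P_0\ln P_0-G_0\ln G_0={\rm O}(N^{-\delta}\ln N)$. The
range of $\delta$ is open, so factors $N^{2\epsilon}$ and $\ln N$ can be
absorbed, and
\begin{equation}
S=\frac{\langle{\bf A}\rangle}{4}+\sum_nG_n\ln\frac{g(n)k^{-n}}{G_n}
+{\rm O}(N^{-\delta}).
\end{equation}
Now put $y=(n/n_*)^{1+\gamma}$. For typical $n>m$ we have
$G_n=\phi(y-u)\,dy/dn$ up to a factor $1+{\rm O}(N^{-\delta})$, wherever
between $n-1$ and $n$ the right side is evaluated. The sum over $n\geq1$ may
therefore be replaced by an integral, to which the range $0<n\leq m$ again
contributes ${\rm O}(N^{-\delta})$. We arrive at
\begin{eqnarray}
S&=&\frac{\langle{\bf A}\rangle}{4}+(1+\lambda)\,\Phi(u)\ln n_*
-\Phi(-u)\ln\Phi(-u)\nonumber\\
&&-\int_0^\infty dy\,\phi(y-u)
\ln\left[(1+\gamma)\,y^{(\gamma-\lambda)/(1+\gamma)}\phi(y-u)\right]
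+{\rm O}(N^{-\delta}),
\label{S}
\end{eqnarray}
uniformly for $t_0\leq t\leq t_1$. Apart from the unit of time, the emission
spectrum enters the correction to $\langle{\bf A}\rangle/4$ only through
$\kappa$. The back reaction and the Planck scale rates do not enter it at all.

For $u\geq\sqrt{\ln N}$ we may set $\Phi(u)=1$, and the average of $\ln y$ is
$\ln u+{\rm O}(u^{-2})$. Using $x=n_*u^{1/(1+\gamma)}$, Eq.~(\ref{S}) becomes
\begin{equation}
S=\frac{\langle{\bf A}\rangle}{4}+\lambda\ln x
+\frac{1}{2}\ln\frac{2\pi e\,x}{\gamma\alpha}+{\rm O}(u^{-2}+N^{-\delta}).
\label{Sbulk}
\end{equation}
For $D=4$ and $\lambda=0$ this is the entropy of Ref.~\cite{Gour}, with
$\alpha$ now fixed by Eq.~(\ref{alpha}). (The constant printed there has an
additional dependence on $k$. It should be absent, since
$S-\langle{\bf A}\rangle/4=-\sum P_n\ln P_n$ depends only on $x$ and $\alpha$.)
Equation~(\ref{Sbulk}) also shows that the equilibrium rule of
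Ref.~\cite{GoMed03} holds during this part of the evaporation. For $D=4$ and a
sharp initial level it reads
\begin{equation}
S\simeq\frac{\langle{\bf A}\rangle}{4}+\lambda\ln x
+\frac{1}{2}\ln\left(\pi e\kappa\,\frac{N^2-x^2}{x}\right).
\end{equation}
At a fixed ratio $x/N<1$ the last term is $\frac{1}{2}\ln x+{\rm O}(1)$. At
$x=N^\theta$ with $2/3<\theta<1$, however, it is
$(1/\theta-1/2)\ln x+{\rm O}(1)$.

In the last stage, at fixed $u$, consider the BHs which have survived. Their
entropy is obtained from Eq.~(\ref{S}) by subtracting the entropy of the two
alternatives $n=0$ and $n\geq1$, and dividing by $1-P_0$. By Eqs.~(\ref{mom})
and~(\ref{late}) their mean area is of order $n_*$. Hence, in every dimension,
\begin{equation}
S_{\rm surv}=\frac{\langle{\bf A}\rangle_{\rm surv}}{4}
+(1+\lambda)\ln\langle{\bf A}\rangle_{\rm surv}+{\rm O}(1).
\label{Slate}
\end{equation}
The fluctuations now contribute {\it twice} the grand canonical correction.
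No ensemble of area levels can give a larger coefficient, because every
distribution on the positive integers obeys
$-\sum P_n\ln P_n\leq1+\ln\langle n\rangle$.

In summary, the grand canonical ensemble cannot evaporate under its own
Hamiltonian, but it follows from the emission law~(\ref{rates}). Its free
parameter is determined by Eq.~(\ref{alpha}), and it is valid precisely as
long as the remaining lifetime is large compared with its own uncertainty. The
distribution~(\ref{G}) and the entropy~(\ref{S}) need no such restriction.
They also cover the stage of large fluctuations, which was beyond the analytic
treatments of Refs.~\cite{HuRo07,Flan21}. Our results rest on the
spectrum~(\ref{spec}) and the rates~(\ref{rates}), which we have assumed
rather than derived from quantum gravity. As in Ref.~\cite{Gour}, $S$ is the
coarse-grained entropy of the area levels, not the entanglement entropy with
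the radiation. The entropy associated with spin, charge and position, and the
thresholds for emitting massive particles, have not been included.

\end{document}
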